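\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\law}{\mathtt{Law}}
\newcommand{\cond}{\mathrm{C}}
\newcommand{\wien}{\mathrm{P}^{\infty}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\W}{\mathbb{W}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
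\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Yamada--Watanabe--Engelbert theorem]
{A short proof of the Yamada--Watanabe--Engelbert theorem\\
for SPDEs in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Yamada--Watanabe theorem, pathwise uniqueness, stochastic evolution
equations, cylindrical Brownian motion}
\subjclass[2020]{Primary: 60H15, Secondary: 60H05}

\begin{abstract}
Theewis established the Yamada--Watanabe--Engelbert theorem for analytically
strong, analytically weak, mild and weakly mild solutions of SPDEs in Banach
spaces. We prove this theorem in the same generality, including the adaptedness
of the solution map, without Kurtz' abstract theorem and without a measurable
representation of the stochastic integral.

Each of the four equations says that certain explicit real-valued Borel functions
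of the solution and the noise tend to zero in probability. Once this is observed,
the whole theorem can be read off from one conditional distribution. Only
real-valued It\^o integrals are approximated, and the geometry of the Banach
spaces plays no role in the argument.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

For stochastic differential equations, the work of Yamada and Watanabe
\cite{YW71}, Jacod \cite{jacod80} and Engelbert \cite{engelbert91} shows that
\begin{equation}\label{eq:YWE}
\begin{split}
&\text{weak existence and pathwise uniqueness}\\
&\qquad\iff\text{strong existence and joint weak uniqueness.}
\end{split}
\end{equation}
Infinite-dimensional Yamada--Watanabe theorems are due to Ondrej\'at
\cite{ondrejat04} for mild solutions in 2-smooth spaces, to R\"ockner, Schmuland
and Zhang \cite{RSZ08} for variational solutions and to Kunze \cite{kunze13} for
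analytically weak solutions of semilinear equations. Kurtz
\cite{kurtz07,kurtz14} proved an abstract form of \eqref{eq:YWE}, which Fahim,
Hausenblas and Karlsen \cite{FHK25} applied to variational equations with jumps.
Theewis \cite[Th.\ 3.1]{theewis} used it to prove \eqref{eq:YWE} for all the usual
solution notions at once, with path-dependent coefficients and a general Polish
space of continuous paths in a Banach space.

The proof in \cite{theewis} has two large parts. The first constructs a
measurable map $I$ with $I(f,W,\law(f,W))=\int_0^\cdot f\dd W$, by three
successive applications of a representation theorem for limits in probability,
and uses $I$ to encode the equation as a set of laws. The second translates
solutions and uniqueness notions to and from Kurtz' compatibility structures.
Adaptedness of the solution map then takes a further argument.

Here we prove the same theorem (Theorem \ref{th:main}) without either part.
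\begin{itemize}
\item No map representing the integral is needed. At a fixed time and tested
against a fixed functional, the equation says that $\Phi_n(u,W)\to0$ in
probability, for explicit Borel functions $\Phi_n$. This is visibly a property of
$\law(u,W)$. One formula covers all solution notions, and the martingale type 2
and UMD integrals need no separate treatment.
\item No abstract solution concept is needed. We fix one solution and let $K$ be
its conditional law given the initial value and the noise. Pathwise uniqueness
gives $K((u(0),W),\cdot)=\delta_u$ for \emph{every} solution $u$. This identity
yields the solution map, its adaptedness and joint weak uniqueness together.
\end{itemize}
Apart from basic facts on stochastic integrals and $\gamma$-radonifying
operators, we use only the textbook measure theory listed in Subsection
\ref{sub:measure}. No result of \cite{theewis,kurtz07,kurtz14} and no other
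Yamada--Watanabe theorem is invoked.

The individual devices have a history. That solving the equation is a property
of the joint law was proved for mild solutions in \cite[Th.\ 6]{ondrejat04}.
Kurtz \cite[Ex.\ 2.8]{kurtz14} expresses an SDE with c\`adl\`ag integrand through
convergence in probability of Riemann sums. We replace his point evaluations by
the familiar delayed averages, which need no time regularity. Testing against
functionals is the basis of \cite{kunze13} and also occurs in the construction of
$I$ in \cite{theewis}. The coupling is that of Yamada and Watanabe, written as an
extension of the probability space by an adapted kernel as in
\cite{jacod80,JM81}. For the adaptedness of $K$ and its consequence for the
solution map, compare \cite[Chap.\ IV, \S1]{IW81} and
\cite[Lem.\ 2.12, Prop.\ 2.13]{kurtz14}. A recent concise treatment by kernels,
for additive noise in $\R^d$ where no stochastic integral occurs, is in
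\cite{HR26}. Our contribution is to show that these elementary devices suffice in
the full generality of \cite[Th.\ 3.1]{theewis}. We do not reprove the existence
of $I$, which has its own interest, or the corollary in \cite{theewis} on varying
initial laws.

\subsection*{Overview of the paper}
Section \ref{sec:prelim} lists the standard facts that we use and proves the
approximation of It\^o integrals. Section \ref{sec:setting} recalls the framework
of \cite{theewis}. The theorem is stated and proved in Section \ref{sec:main}.

\subsection*{Notation}
For $T\in(0,\infty]$ we write
\begin{itemize}
\item $I_T\coloneqq(0,T)$, and $\bar I_T$ for its closure in
$\R_+\coloneqq[0,\infty)$,
\item $\W\coloneqq C(\bar I_T;\R^\infty)$, and $\wien$ for the law on $\W$ of a
sequence of independent standard Brownian motions.
\end{itemize}
Spaces of continuous paths carry the topology of locally uniform convergence, and
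$\into$ denotes a continuous injection.

\section{Preliminaries}\label{sec:prelim}

\subsection{Measure theory}\label{sub:measure}
Let $P$ and $P'$ be Polish spaces.
\begin{enumerate}[label=(M\arabic*),ref=(M\arabic*)]
\item\label{M1} Let $\phi\colon P\to P'$ be continuous and let $A\subset P$ be
Borel. Then $\phi(A)$ is analytic, hence measurable for the completion of every
Borel probability measure on $P'$. If $\phi|_A$ is injective, then $\phi(A)$ is
Borel \cite[Th.\ 21.10, Th.\ 15.1]{kechris95}.
\item\label{M2} For random variables $\xi$ in $P$ and $\eta$ in $P'$, there is a
probability kernel $K$ from $P'$ to $P$ with $\P(\xi\in A\,|\,\eta)=K(\eta,A)$
a.s.\ for every Borel set $A$ \cite[Th.\ 8.5]{kallenberg21}.
\item\label{M3} A map from $P\times P'$ to a metrizable space is Borel if it is
Borel in the first variable and continuous in the second.
\end{enumerate}

\subsection{Stochastic integration}
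Let $U$ be a real separable Hilbert space with a fixed orthonormal basis $(e_k)$.
Let $(\Om,\F,\P,(\F_t)_{t\geq0})$ be a filtered probability space which is
\emph{complete}, meaning that $\F_0$ contains all subsets of null sets. As usual,
a $U$-cylindrical Brownian motion $W$ is identified with its coordinates
$W^k(t)=W(\one_{(0,t]}\otimes e_k)$. Thus it is an adapted sequence of
independent continuous standard Brownian motions such that
\begin{equation}\label{eq:BM}
W(t+\cdot)-W(t)\text{ is independent of }\F_t\text{ for every }t\geq0.
\end{equation}
By restriction to $\bar I_T$, we also regard $W$ as a random variable in $\W$.

Fix $t\in(0,\infty)$. Let $g\colon I_t\times\Om\to U$ be measurable and adapted,
with $g\in L^2(I_t;U)$ a.s. Then $g$ has a progressively measurable modification
\cite[Th.\ 0.1]{OS13}, so $\int_0^\cdot g\dd s$ is adapted and the real-valued
It\^o integral $\int_0^t\la g,\mathrm{d}W\ra_U$ is defined. Convergence in
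probability of such integrands in $L^2(I_t;U)$ implies convergence in probability
of their integrals.

For $h\in L^2(I_t;U)$, a path $w=(w_k)$ in $\R^\infty$ and $t_j\coloneqq jt/n$,
put
\[
J_n^t(h,w)\coloneqq\sum_{j=1}^{n-1}\sum_{k\leq n}
\Big(\frac nt\int_{t_{j-1}}^{t_j}\la h(s),e_k\ra_U\dd s\Big)
\big(w_k(t_{j+1})-w_k(t_j)\big).
\]

\begin{lemma}\label{lem:sums}
For $g$ as above, $J_n^t(g,W)\to\int_0^t\la g,\mathrm{d}W\ra_U$ in probability.
\end{lemma}
\begin{proof}
Let $A_nh$ vanish on $(0,t_1]$. On $(t_j,t_{j+1}]$, $1\leq j<n$, let it be the
orthogonal projection onto $\mathrm{span}\{e_k:k\leq n\}$ of the mean of $h$ over
$(t_{j-1},t_j]$. By Jensen's inequality, $A_n$ is a contraction on $L^2(I_t;U)$.
We have $A_nh\to h$ for $h\in C([0,t];U)$ by dominated convergence, and hence for
all $h$ by density. So $A_ng\to g$ in $L^2(I_t;U)$ a.s. Finally, $A_ng$ is an
adapted step process whose It\^o integral is $J_n^t(g,W)$.
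\end{proof}

Let $X$ be a real separable Banach space. For a separable Hilbert space $H$, the
$\gamma$-radonifying operators form a separable Banach space $\gamma(H,X)$ of
compact operators. Its norm dominates the operator norm, the finite rank
operators are dense in it, and composition with a bounded operator on either side
is bounded for the $\gamma$-norms \cite[\S9.1]{HNVW17}. For a measurable
$\psi\colon I_t\to\gamma(U,X)$, one writes $\psi\in\gamma(L^2(I_t;U),X)$ if there
is an operator $R$ in this space with
\[
R^*x^*=\psi(\cdot)^*x^*\quad\text{a.e.\ on $I_t$, for every }x^*\in X^*.
\]

Let $\phi\colon I_t\times\Om\to\gamma(U,X)$ be measurable and adapted, with
$\phi^*x^*\in L^2(I_t;U)$ a.s.\ for each $x^*\in X^*$. When the $X$-valued
stochastic integral of $\phi$ exists, it is characterized by
\begin{equation}\label{eq:pettis}
\Big\la\int_0^t\phi\dd W,x^*\Big\ra=\int_0^t\la\phi^*x^*,\mathrm{d}W\ra_U
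\quad\text{a.s., for every }x^*\in X^*,
\end{equation}
since countably many functionals separate the points of $X$. The integral exists,
and is continuous in its upper limit, if $X$ has martingale type 2 and
$\phi\in L^2(I_t;\gamma(U,X))$ a.s., or if $X$ is UMD and
$\phi\in\gamma(L^2(I_t;U),X)$ a.s. See \cite[\S4]{NVW15} and
\cite[Th.\ 5.9]{NVW07}.

\section{Setting and solution notion}\label{sec:setting}

We consider, for $t\in\bar I_T$, the equation
\begin{equation}\label{eq:SPDE}
\mathrm{d}u(t)=b(t,u)\dd t+\sigma(t,u)\dd W(t)
\end{equation}
and the mild equation
\begin{equation}\label{eq:mild}
u(t)=S(t,0)u(0)+\int_0^tS(t,s)b(s,u)\dd s+\int_0^tS(t,s)\sigma(s,u)\dd W(s).
\end{equation}
The hypotheses and definitions below are those of \cite[\S2]{theewis}.

\begin{assumption}\label{ass}
Let $T\in(0,\infty]$ and let $U$, $(e_k)$ be as above.
\begin{itemize}
\item $Y\into Z$ are real separable Banach spaces, and $\B\into C(\bar I_T;Z)$ is
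a Polish space. For $t\in\bar I_T$, $\BB_t(\B)$ is the $\sigma$-algebra generated
by the maps $v\mapsto v(s)$, $s\leq t$.
\item $b\colon I_T\times\B\to Z$ and $\sigma\colon I_T\times\B\to\gamma(U,Y)$ are
Borel, and $b(t,\cdot)$, $\sigma(t,\cdot)$ are $\BB_t(\B)$-measurable for each
$t\in I_T$.
\item In the case of \eqref{eq:mild}, $(S(t,s))_{s\leq t}$ is an evolution family
of bounded operators on $Z$, and $(t,s)\mapsto S(t,s)z$ is Borel for each
$z\in Z$.
\end{itemize}
\end{assumption}

To treat the two equations together, let $S\equiv\mathrm{Id}$ and $X\coloneqq Y$
for \eqref{eq:SPDE}, and let $X\coloneqq Z$ for \eqref{eq:mild}. For $0<s<t$ put
\[
b^t(s,v)\coloneqq S(t,s)b(s,v)\in Z,\qquad
\sigma^t(s,v)\coloneqq S(t,s)\sigma(s,v)\in\gamma(U,X),
\]
and let both be zero for $s\geq t$. These maps are Borel in $(t,s,v)$ by
\ref{M3}. For $\sigma^t$, note that $S(t,s)L$ is continuous in
$L\in\gamma(U,Y)$, and is Borel in $(t,s)$ for $L$ of finite rank, hence for all
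$L$. Functionals $z^*\in Z^*$ act on $X$ by restriction.

Fix a set $D\subset Z^*$, a Borel function $f\colon\B\to\R$, an exponent
$p\in(0,\infty)$ and a Borel set $E\subset\B$. The following conditions are
numbered as in \cite{theewis}. Where there are two numbers, the first belongs to
\eqref{eq:SPDE} and the second to \eqref{eq:mild}.
\begin{itemize}[leftmargin=5em,itemsep=.3em]
\item[(1), (8)] $Y$ has martingale type 2 and a.s., for all $t\in\bar I_T$,
\[
b^t(\cdot,u)\in L^1(I_t;Z),\qquad\sigma^t(\cdot,u)\in L^2(I_t;\gamma(U,X)).
\]
\item[(2), (9)] $Y$ is UMD and a.s., for all $t\in\bar I_T$,
\[
b^t(\cdot,u)\in L^1(I_t;Z),\qquad\sigma^t(\cdot,u)\in\gamma(L^2(I_t;U),X).
\]
\item[(3), (10)] For each $z^*\in D$, a.s., for all $t\in\bar I_T$,
\begin{equation}\label{eq:weakint}
\la b^t(\cdot,u),z^*\ra\in L^1(I_t),\qquad\sigma^t(\cdot,u)^*z^*\in L^2(I_t;U).
\end{equation}
\item[(4), (11)] One of the first two items holds and for each $t\in\bar I_T$,
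a.s.,
\begin{equation}\label{eq:vector}
u(t)-S(t,0)u(0)-\int_0^tb^t(s,u)\dd s=\int_0^t\sigma^t(s,u)\dd W(s).
\end{equation}
\item[(5), (12)] One of the first three items holds and for each $z^*\in D$ and
$t\in\bar I_T$, a.s.,
\begin{equation}\label{eq:scalar}
\la u(t)-S(t,0)u(0),z^*\ra-\int_0^t\la b^t(s,u),z^*\ra\dd s
=\int_0^t\la\sigma^t(s,u)^*z^*,\mathrm{d}W(s)\ra_U.
\end{equation}
\item[(6)] $f(u)\in L^p(\Om)$.
\item[(7)] $u\in E$ a.s.
\end{itemize}

\begin{remark}
In \cite{theewis}, the equations are written with one null set for all $t$. For
(4) and (5) this is the same, by continuity. In (11) and (12), the right-hand
side is defined only up to a null set for each $t$, so a common null set refers
to a suitable version. This is again the same, since the left-hand side provides
such a version. The proof of \cite[Cor.\ 3.10]{theewis} also works with each $t$
separately.

The integral in (11) takes values in $Z$. It is the usual one if $Z$ has the
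geometric property required of $Y$. For arbitrary $Z$, we take \eqref{eq:pettis}
as its definition and its existence as part of (11).
\end{remark}

\begin{definition}\label{def:sol}
Let $\cond$ be a subcollection of \textup{(1)--(7)} for \eqref{eq:SPDE}, or of
\textup{(6)--(12)} for \eqref{eq:mild}. A \emph{$\cond$-weak solution} $(u,W)$
consists of a filtered probability space, a $U$-cylindrical Brownian motion $W$
on it and a measurable adapted process $u\colon\bar I_T\times\Om\to Z$ that lies
in $\B$ a.s.\ and satisfies $\cond$. It is \emph{$\cond$-strong} if $u=F(u(0),W)$
a.s.\ for a Borel map $F\colon Z\times\W\to\B$.

Among the $\cond$-weak solutions with a given initial law,
\begin{itemize}
\item \emph{pathwise uniqueness} means that $u=v$ a.s.\ whenever $(u,W)$ and
$(v,W)$ are solutions on the same filtered probability space with $u(0)=v(0)$
a.s.,
\item \emph{joint weak uniqueness} means that $\law(u,W)$ is the same for all
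solutions.
\end{itemize}
\end{definition}

Stochastic integrals are taken on the completed space. Completion turns solutions
into solutions and preserves laws and a.s.\ identities, so from now on all
filtered probability spaces are complete. After a change on a null set, all paths
of $u$ lie in $\B$. By \ref{M1}, Borel subsets of $\B$ are Borel in
$C(\bar I_T;Z)$, whose Borel $\sigma$-algebra is generated by the evaluations.
Hence the measurable adapted processes with paths in $\B$ are exactly the random
variables $u\colon\Om\to\B$ that are $\F_t/\BB_t(\B)$-measurable for all
$t\in\bar I_T$.

\section{The Yamada--Watanabe--Engelbert theorem}\label{sec:main}

Let $\mu$ be a Borel probability measure on $Z$ and put
$\nu\coloneqq\mu\otimes\wien$. For $t\in\bar I_T$, let $\G_t$ be the
$\sigma$-algebra on $Z\times\W$ generated by the maps $(z,w)\mapsto(z,w(s))$,
$s\leq t$. Let $\G_t^\nu$ be generated by $\G_t$ and the $\nu$-null sets.

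\begin{theorem}[{\cite[Th.\ 3.1]{theewis}}]\label{th:main}
Let Assumption \ref{ass} hold and let $\cond$ be as in Definition \ref{def:sol}.
For solutions of \eqref{eq:SPDE}, respectively \eqref{eq:mild}, with initial law
$\mu$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)},ref=\textup{(\alph*)}]
\item\label{a} A $\cond$-weak solution exists and pathwise uniqueness holds.
\item\label{b} A $\cond$-strong solution exists and joint weak uniqueness holds.
\item\label{c} Joint weak uniqueness holds, and there is a Borel map
$F_\mu\colon Z\times\W\to\B$ with the following property. Whenever a filtered
probability space carries a $U$-cylindrical Brownian motion $W$ and an
$\F_0$-measurable $u_0$ with law $\mu$, the pair $(F_\mu(u_0,W),W)$ is a
$\cond$-strong solution on its completion, and $F_\mu(u_0,W)(0)=u_0$ a.s.
\end{enumerate}
In addition,
\begin{itemize}
\item[$(\ast)$] every map $F_\mu$ as in \ref{c} is
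$\G_t^\nu/\BB_t(\B)$-measurable for all $t\in\bar I_T$.
\end{itemize}
\end{theorem}

\begin{remark}
Part (c) in \cite{theewis} also lists the existence of a solution with initial
law $\mu$ for a prescribed space and noise. This has to be read for spaces that
carry an $\F_0$-measurable random variable with law $\mu$, because $u(0)$ is one.
It is then contained in \ref{c}.
\end{remark}

Subsections \ref{sub:int} and \ref{sub:eq} show that $\cond$ depends only on
$\law(u,W)$. The theorem follows in Subsection \ref{sub:proof}.

\subsection{The integrability conditions}\label{sub:int}

\begin{lemma}\label{lem:int}
Whether a random variable $u$ in $\B$ satisfies any given one of the conditions
\textup{(1)--(3)} and \textup{(6)--(10)} depends only on $\law(u)$.
\end{lemma}
\begin{proof}
This is clear for (6) and (7). In the other cases, with $z^*$ fixed in (3) and
(10), the requirement on $u$ reads ``a.s., $(t,u)\in G$ for all $t$'' for a set
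$G\subset\bar I_T\times\B$. It suffices to show that $G$ is Borel. Indeed, by
\ref{M1} the projection of $G^c$ to $\B$ is then measurable for the completion of
$\law(u)$, and the requirement says that it has measure zero.

Membership of $L^1$ or $L^2$ defines a Borel set of pairs $(t,v)$, by Tonelli's
theorem. There remains the condition
$\sigma^t(\cdot,v)\in\gamma(L^2(I_t;U),X)$. As $\sigma^t$ vanishes from time $t$
on, this is the same as $\sigma^t(\cdot,v)\in\gamma(H,X)$ with
$H\coloneqq L^2(I_T;U)$. The closed unit ball of $X^*$ is weak$^*$ compact and
metrizable. Choose a weak$^*$ dense sequence $(x_j^*)$ in it and put
\[
G'\coloneqq\big\{(t,v,R)\in\bar I_T\times\B\times\gamma(H,X):
\|R^*x_j^*-\sigma^t(\cdot,v)^*x_j^*\|_H=0\text{ for all }j\big\}.
\]
These $[0,\infty]$-valued norms are Borel in $(t,v)$ and continuous in $R$, so
$G'$ is Borel by \ref{M3}.

Let $(t,v,R)\in G'$ and let $x_{j_n}^*\to x^*$ weak$^*$. Since $R$ is compact,
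$R^*x_{j_n}^*\to R^*x^*$ in $H$, hence a.e.\ along a subsequence. Also,
$\sigma^t(s,v)^*x_{j_n}^*\to\sigma^t(s,v)^*x^*$ weakly in $U$ for every $s$. Thus
$R^*x^*=\sigma^t(\cdot,v)^*x^*$ a.e.\ for each $x^*$ in the unit ball, and so for
each $x^*\in X^*$. Consequently, $(t,v,R)\mapsto(t,v)$ maps $G'$ injectively onto
$\{(t,v):\sigma^t(\cdot,v)\in\gamma(H,X)\}$, and this set is Borel by \ref{M1}.
\end{proof}

\subsection{The stochastic equations}\label{sub:eq}

\begin{lemma}\label{lem:transfer}
Let $(u,W)$ be a $\cond$-weak solution. On any filtered probability space, let
$W'$ be a $U$-cylindrical Brownian motion and let $u'$ be an adapted random
variable in $\B$. If $\law(u',W')=\law(u,W)$, then $(u',W')$ is a $\cond$-weak
solution.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:int}, only the identities \eqref{eq:vector} and
\eqref{eq:scalar} have to be transferred. By \eqref{eq:pettis}, the first is
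equivalent to the second for all $z^*\in Z^*$. So fix $t>0$ and $z^*$ for which
\eqref{eq:scalar} is required. The accompanying integrability condition implies
that $u$ and $u'$ satisfy \eqref{eq:weakint} a.s. Define
$\Phi_n\colon\B\times\W\to\R$ by
\[
\Phi_n(v,w)\coloneqq\la v(t)-S(t,0)v(0),z^*\ra-\int_0^t\la b^t(s,v),z^*\ra\dd s
-J_n^t\big(\sigma^t(\cdot,v)^*z^*,w\big)
\]
if $v$ satisfies \eqref{eq:weakint}, and by zero otherwise. This function is
Borel by Fubini's theorem. By Lemma \ref{lem:sums}, the identity
\eqref{eq:scalar} holds a.s.\ if and only if $\Phi_n(u,W)\to0$ in probability,
and likewise for $(u',W')$. But $\Phi_n(u,W)$ and $\Phi_n(u',W')$ have the same
law.
\end{proof}

\subsection{Proof of the main result}\label{sub:proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:main}}]
By a solution we mean a $\cond$-weak solution with initial law $\mu$. If $u_0$
and $W$ are as in \ref{c}, then $(u_0,W)$ has law $\nu$ by \eqref{eq:BM}. As the
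filtration is complete, it follows that
\begin{equation}\label{eq:data}
(u_0,W)\text{ is }\F_t/\G_t^\nu\text{-measurable for all }t\in\bar I_T.
\end{equation}
In Steps 1--3 we assume \ref{a} and prove \ref{c} and $(\ast)$. Fix a solution
$(\tilde u,\tilde W)$ on $(\tilde\Om,\tilde\F,\tilde\P,(\tilde\F_t))$. Let $K$ be
the conditional law of $\tilde u$ given
$\tilde\eta\coloneqq(\tilde u(0),\tilde W)$, as in \ref{M2}.

\medskip
\textbf{Step 1} (The kernel is adapted)

\noindent
Let $t\in\bar I_T$ and $A\in\BB_t(\B)$. The $\sigma$-algebra of $\tilde\eta$ is
generated by $\HH\coloneqq\tilde\eta^{-1}(\G_t)$ and the increments
$\tilde W(r)-\tilde W(t)$, $t\leq r\in\bar I_T$. These increments are independent
of $\tilde\F_t$, which contains both $\HH$ and $\{\tilde u\in A\}$. Therefore
$K(\tilde\eta,A)=\tilde\P(\tilde u\in A\,|\,\HH)$ a.s. The right-hand side is a
$\G_t$-measurable function of $\tilde\eta$, so
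\begin{equation}\label{eq:adapted}
K(\cdot,A)\text{ is $\G_t^\nu$-measurable for all }A\in\BB_t(\B).
\end{equation}

\medskip
\textbf{Step 2} (The kernel determines every solution)

\noindent
Let $(u,W)$ be any solution, on $(\Om,\F,\P,(\F_t))$, and put
$\eta\coloneqq(u(0),W)$. Consider the completion of the filtered probability
space given by
\[
\hat\Om\coloneqq\Om\times\B,\qquad
\hat\P(\mathrm{d}\om,\mathrm{d}v)\coloneqq
\P(\mathrm{d}\om)K(\eta(\om),\mathrm{d}v),\qquad
\hat\F_t\coloneqq\F_t\otimes\BB_{t\wedge T}(\B).
\]
We view $u$, $W$ and $\eta$ as functions on $\hat\Om$, and write $v$ for the
second coordinate. Let $t\geq0$, $B\in\F_t$ and $A\in\BB_{t\wedge T}(\B)$, and let
$B'\subset\Om$ belong to the $\sigma$-algebra of $W(t+\cdot)-W(t)$. By
\eqref{eq:data} and \eqref{eq:adapted}, $\one_BK(\eta,A)$ is $\F_t$-measurable.
Hence
\[
\hat\P\big((B'\cap B)\times A\big)=\E\big[\one_{B'}\one_BK(\eta,A)\big]
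=\P(B')\,\hat\P(B\times A).
\]
The rectangles $B\times A$ form a $\pi$-system generating $\hat\F_t$. Thus
\eqref{eq:BM} holds on $\hat\Om$, and $W$ is a $U$-cylindrical Brownian motion
there.

Both $u$ and $v$ are $(\hat\F_t)$-adapted. The law of $(u,W)$ is unchanged, and
$\law(v,\eta)=\law(\tilde u,\tilde\eta)$ because $\eta$ and $\tilde\eta$ both have
law $\nu$. In particular, $v(0)=u(0)$ a.s. By Lemma \ref{lem:transfer}, $(u,W)$
and $(v,W)$ are solutions on $\hat\Om$. Pathwise uniqueness gives
$1=\hat\P(v=u)=\E[K(\eta,\{u\})]$, that is,
\begin{equation}\label{eq:dirac}
K\big((u(0),W),\cdot\big)=\delta_u\quad\text{a.s.}
\end{equation}

\medskip
\textbf{Step 3} (The solution map)

\noindent
For $y\in Z\times\W$, define $F_\mu(y)$ by $K(y,\cdot)=\delta_{F_\mu(y)}$ if
$K(y,\cdot)$ is a Dirac measure, and as a fixed element of $\B$ otherwise. The
first case occurs exactly when $K(y,V)\in\{0,1\}$ for all $V$ in a countable base
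of $\B$. This defines a Borel set, on which $F_\mu(y)\in A$ is equivalent to
$K(y,A)=1$. So $F_\mu$ is Borel. By \eqref{eq:dirac},
\begin{equation}\label{eq:all}
u=F_\mu(u(0),W)\quad\text{a.s., for every solution }(u,W),
\end{equation}
which proves joint weak uniqueness. Applied to $(\tilde u,\tilde W)$,
\eqref{eq:dirac} also gives $\one_A\circ F_\mu=K(\cdot,A)$ $\nu$-a.e. Hence
$F_\mu$ is $\G_t^\nu/\BB_t(\B)$-measurable by \eqref{eq:adapted}.

Now let $u_0$ and $W$ be as in \ref{c} and put $u\coloneqq F_\mu(u_0,W)$. Then
$u$ is adapted by \eqref{eq:data}, and
$\law(u,(u_0,W))=\law(\tilde u,\tilde\eta)$ since $\tilde u=F_\mu(\tilde\eta)$
a.s. Therefore $u(0)=u_0$ a.s., and $(u,W)$ is a solution by Lemma
\ref{lem:transfer}. It is $\cond$-strong by its definition. This proves \ref{c}.
By \eqref{eq:all}, any other map as in \ref{c} equals $F_\mu$ $\nu$-a.e., so
$(\ast)$ holds as well.

\medskip
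\textbf{Step 4} (The remaining implications)

\noindent
\ref{c}$\Rightarrow$\ref{b}: Take independent $u_0$ and $W$ with $\law(u_0)=\mu$,
and apply \ref{c} with the filtration that they generate.

\ref{b}$\Rightarrow$\ref{a}: Let $F$ be the map belonging to a $\cond$-strong
solution. The joint law of this solution and its noise is concentrated on the
Borel set $\{(v,w):v=F(v(0),w)\}$. By joint weak uniqueness, every solution
satisfies $u=F(u(0),W)$ a.s. Two solutions with the same initial value and the
same noise therefore agree a.s.
\end{proof}

\end{document}
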